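# Cubic Forms of Moishezon Threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the Hodge–Riemann relations can fail on a Moishezon threefold with non singular cubic form. If no class satisfies them, then some class $x\ne0$ has $x\cdot y^2\le0$ for every $y$. Conversely, every closed simply connected six-manifold with a class $x$ for which $x\cdot y^2$ is negative definite has the rational homotopy type of a rational Moishezon threefold. The construction also realizes an open cone of diffeomorphism types.

**Résumé.** Nous déterminons comment les relations de Hodge–Riemann peuvent être en défaut sur une variété de Moishezon de dimension trois dont la forme cubique est non singulière. Si aucune classe ne les vérifie, il existe $x\ne0$ tel que $x\cdot y^2\le0$ pour tout $y$. Réciproquement, toute variété fermée simplement connexe de dimension réelle six pour laquelle une forme $x\cdot y^2$ est définie négative a le type d'homotopie rationnel d'une variété de Moishezon rationnelle. La construction réalise aussi un cône ouvert de types de difféomorphisme.

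Let $M$ be a closed oriented manifold of real dimension six with $b=b_2(M)>0$. The cup product is a symmetric trilinear form $F$ on $H^2(M,\mathbf R)$, called the *cubic form* of $M$. We write $F(x)=F(x,x,x)$ and $F_x(y)=F(x,y,y)$. The form is *non singular* if $F(x,x,\cdot)\ne0$ for every complex $x\ne0$.

Okonek and Van de Ven [O-V] asked which cubic forms come from complex threefolds. We study this problem for *Moishezon threefolds*, the compact complex threefolds which have a projective modification [Moi]. Such a threefold is *rational* if it is bimeromorphic to $\mathbf P^3$.

We say that $F$ is

- *of Kähler type* if $F(x)>0$ and $F_x$ has signature $(1,b-1)$ for some real $x$;
- *definite* if $F_x$ is negative definite for some real $x$;
- *semidefinite* if $F_x$ is negative semidefinite for some real $x\ne0$.

These properties do not change when $F$ is multiplied by a non zero constant. By the Hodge–Riemann relations, a non singular cubic form of a Kähler threefold is of Kähler type. Our main result describes the other forms which appear on Moishezon threefolds.

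**Theorem 1.** *Let $M$ be simply connected, with a cubic form $F$ which is non singular and not of Kähler type.*

*If $F$ is definite, then $M$ has the rational homotopy type of a rational Moishezon threefold.*

*If $F$ is not semidefinite, then no compact complex threefold bimeromorphic to a Kähler one has the rational cohomology ring of $M$.*

The definite forms make up an open semialgebraic set, whose closure is the set of semidefinite forms. Outside a hypersurface in the space of cubic forms, the theorem therefore gives a necessary and sufficient condition.

**Example 1.** There are Moishezon threefolds with $b_2=1$ whose big generator $h$ has $h^3<0$, and others with $h^3=0$ (see [Ko1], [Og], [Bo]). For the first ones $F_h$ is negative definite. The second ones have a form which is semidefinite, but neither definite nor of Kähler type.

**Example 2.** The first part of the theorem applies to a non empty open set of forms. Let $R(z)=\mathrm{Re}(z_1z_2z_3)$ on $\mathbf C^3=\mathbf R^6$. For $z\neq0$, the form $R_z$ is the real part of a complex quadratic form of rank at least two. So its second largest eigenvalue is at least $\kappa|z|$ for some constant $\kappa>0$. On $\mathbf R\oplus\mathbf R^6$ put
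$$F=-\ell^3-3\ell|z|^2+T\,R(z),\qquad T\gg0 .$$
Then $F_{(1,0)}$ is negative definite. If $x=(\ell,z)\ne0$ and $F_x$ has at most one positive eigenvalue, then $\ell\ge\kappa T|z|$, and hence $F(x)<0$. By compactness, all forms near $F$ are definite and not of Kähler type.

Theorem 1 follows from the next statement, which does not require $F$ to be non singular.

**Theorem 2.**

(a) *Let $X$ be a Moishezon threefold and let $V\subset H^2(X,\mathbf R)$ be the span of the classes of divisors. The restriction of the cubic form to $V$ is of Kähler type or semidefinite.*

(b) *Let $F$ be a definite cubic form over $\mathbf Q$ and let $g\ge0$. There is a rational Moishezon threefold $X$ with $b_3(X)=2g$ whose cubic form is equivalent over $\mathbf Q$ to a non zero multiple of $F$. Moreover, $X$ becomes projective after one blow-up along a disjoint union of smooth rational curves.*

The construction controls the integral invariants as well.

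**Theorem 3.** *Let $\Lambda=\mathbf Z^b$ with $b\ge2$, and let $c\in\Lambda$ be primitive. In the space of pairs $(F,p)$ of a real cubic form and a real linear form on $\Lambda$ there is an open cone $\mathcal U$, meeting the hyperplane $F(c)=p(c)$, with the following property.*

*Fix $g\ge0$. Consider the closed simply connected almost complex six-manifolds with torsion free homology, $H^2=\Lambda$, $c_1=c$, $b_3=2g$ and Todd genus one. For all but finitely many values of $(F,p_1)$ in $\mathcal U$, such a manifold is diffeomorphic to a rational Moishezon threefold with the same $F$, $p_1$ and $c_1$. In particular, when these manifolds are ordered by the size of $(F,p_1)$, the Moishezon ones have positive lower density.*

**Remark 1.** For $b\ge5$ the corresponding density for Kähler threefolds is zero; see (4.1).

**Remark 2.** We do not classify the forms of Kähler type which come from Moishezon or projective threefolds. For restrictions on the cubic forms of Kähler threefolds see [O-V], [C-T] and [B-C-T].

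**Remark 3.** Our starting point is Andreatta's study [An] of Moishezon manifolds which become projective after one smooth blow-up. In dimension three, his extremal case is a rational curve with normal bundle $\mathcal O(-1)^{\oplus2}$. Three of the operations we use are known:

- The contraction of a quadric in (3.2) was used by Nakamura and by Kollár; see [Ko1, §5] and [Bo, ch. 1].
- The modification along a nodal curve is due to Hironaka; see [Ha, App. B].
- Making a rational curve floppable by blowing up curves which meet it is a device of Kollár [Ko2].

Claim (a) of section 2 adapts the classical argument which derives a Lefschetz property from the Hodge–Riemann relations on divisors; see for instance [dC-M].

## 1. Some definitions.

**Definition (1.1).** Let $\Lambda$ be a lattice and $c\in\Lambda$. A *numerical type* is a pair $(F,p)$ of an integral symmetric trilinear form and an integral linear form on $\Lambda$ such that
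$$\chi(x)=\frac{F(2x+c)-p(2x+c)}{48}$$
is an integer for every $x\in\Lambda$, and $\chi(0)=1$.

For a complex threefold, with $c=c_1$ and $p=p_1$, this is the Riemann–Roch polynomial. Since $\chi(x)+\chi(-x)=2+\frac12F(c,x,x)$, the bilinear form $F(c,\cdot,\cdot)$ of a numerical type is even.

**Theorem (1.2)** ([Wa], [Ju]; see [O-V]). *Fix $g\ge0$. The numerical types are exactly the pairs $(F,p_1)$ of the closed simply connected almost complex six-manifolds with torsion free homology, $H^2=\Lambda$, $c_1=c$, $b_3=2g$ and Todd genus one. Two such manifolds with the same numerical type are diffeomorphic.*

**Remark (1.3).** Closed simply connected six-manifolds are formal [N-M]. Their rational homotopy type is thus determined by the even number $b_3$ and by the rational cubic form, up to equivalence and a scalar. A rational Moishezon threefold is simply connected. So Theorem 2(b) gives the first part of Theorem 1.

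Now let $X$ be bimeromorphic to a Kähler threefold, with non singular cubic form. A class in $H^{2,0}(X)$ has square zero, so $h^{2,0}(X)=0$. Then $X$ is Moishezon and its divisors span $H^2(X,\mathbf R)$. So Theorem 2(a) gives the second part.

Let $X$ and $V$ be as in Theorem 2(a), and let $\pi:\tilde X\to X$ be a smooth projective modification. For $x\in V$ let $v(x)$ be the volume of $\pi^*x$. The class $x$ is *big* if $v(x)>0$. The big classes form a non empty open convex cone. Its closure contains all effective classes and contains no line.

For big $x$, push forward the divisorial Zariski decomposition $\pi^*x=\tilde P+\tilde N$. This gives
$$x=P+\sum a_iD_i,\qquad a_i>0,$$
with prime divisors $D_i\subset X$. We call $P$ the *positive part* of $x$, and the $D_i$ its *fixed components*.

**Proposition (1.4).**

(i) *The function $v$ is continuous. On the big cone it is of class $C^1$, the function $v^{1/3}$ is concave, and the coefficient of each prime divisor in the decomposition is continuous. We put $\theta_x=\frac13dv_x$, so that $\theta_x(x)=v(x)$.*

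(ii) *Every class $P+\sum a_i'D_i$ with $a_i'\ge0$ is big, and this expression is its decomposition. On the set $\Pi$ of these classes $v$ and $\theta$ are constant, and $\theta_x(D_i)=0$.*

(iii) *We have $v(x)F_P(y)\le\theta_x(y)^2$ for all $y\in V$. The class $P$ is a limit of classes $H$ such that $F_H$ is negative definite on a hyperplane.*

(iv) *For a prime divisor $D$, the form $F_D$ is negative semidefinite on a hyperplane.*

**Proof.** Part (i) is the restriction to $\pi^*V$ of [La, 2.2.C and 11.4.A], [B-F-J, Theorem A] and [Na, III.1].

For (ii), the pull back of $P+\sum a_i'D_i$ is $\tilde P+\tilde N'$, where $\tilde N'=\tilde N+\pi^*\sum(a_i'-a_i)D_i$. For $a'=0$ the divisor $\tilde N'$ is exceptional, of class $\pi^*\pi_*\tilde P-\tilde P$. It is effective because $\tilde P$ is movable. So $0\le\tilde N'\le\tilde N$ when $0\le a'\le a$, and then $\tilde N'$ is the negative part [Na, III.1].

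In general the negative part is a convex function of $a'$, bounded above by the affine function $\tilde N'$. The two agree on an open set, so they agree everywhere. Hence $v$ equals the volume of $\tilde P$ on all of $\Pi$. Finally, a concave $C^1$ function which is constant on a convex set has constant differential there.

For (iii), the description of $\tilde P$, of the volume and of its derivative by positive products [B-F-J, §§2–4] gives projective modifications $\pi_k:X_k\to X$ and ample real classes $A_k$ on $X_k$ with
$$\pi_{k*}A_k\to P,\qquad A_k^2\cdot\pi_k^*y\to\theta_x(y),\qquad A_k^3\to v(x).$$
Both assertions follow from the Hodge index theorem for $A_k$.

Part (iv) is the Hodge index theorem on a desingularization of $D$, which is a projective surface. ∎

Let $W$ be a rational Moishezon threefold. Let $\Gamma\subset W$ be an irreducible nodal curve with normalization $B$. At a node we can write $\Gamma=\{z=xy=0\}$, and the blow-up $W'$ of $\Gamma$ has one ordinary double point $xy=zw$ above it. Choose a small resolution of each such point. We call the result $\sigma:\tilde W\to W$ a *modification along $\Gamma$*. Over a neighbourhood of a node, it is the blow-up of one branch followed by that of the other. Let $E$ be the exceptional divisor.

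**Lemma (1.5).** *We have $H^k(\tilde W,\mathbf Z)\simeq H^k(W,\mathbf Z)\oplus H^{k-2}(B,\mathbf Z)$ and $c_1(\tilde W)=c_1(W)-E$. Put $n=c_1(W)\cdot\Gamma+2p_a(\Gamma)-2$. The cubic form and the Pontryagin class of $\tilde W$ are*
$$\tilde F(x-eE)=F(x)-3(x\cdot\Gamma)e^2+ne^3,\qquad \tilde p(x-eE)=p(x)-3(x\cdot\Gamma)+ne .$$

**Proof.** The classes of the local exceptional divisors identify $R^2\sigma_*\mathbf Z$ with the direct image of $\mathbf Z_B$. The other higher direct images vanish. Since $\sigma^*$ is split injective, the Leray spectral sequence gives the cohomology.

The curve $\Gamma$ is a local complete intersection with normal bundle of degree $n$. The exceptional divisor of $W'$ is the projectivization of this bundle. This gives $c_1$ and $\tilde F$ as for a smooth curve.

By Riemann–Roch, $\tilde p$ is determined by the equalities $\chi(\sigma^*x)=\chi(x)$ and $\chi(-E)=p_a(\Gamma)$. The stated formula satisfies them, because it gives
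$$(\tilde F-\tilde p)(x-eE)=(F-p)(x)+(e^2-1)(ne-3\,x\cdot\Gamma).\qquad∎$$

**Remark (1.6).** A smooth rational curve $C$ with normal bundle $\mathcal O(-1)^{\oplus2}$ can be *flopped*: one blows it up and contracts the other ruling [F-N]. The cohomology groups and $c_1$ do not change. Put $\lambda(x)=x\cdot C$. Lemma (1.5), applied on both sides, shows that $(F,p)$ becomes $(F-\lambda^3,\;p-4\lambda)$.

## 2. Proof of theorem 2(a).

The idea is to maximize $F/v$ among the big classes which satisfy a Hodge index condition. We first perturb $F$ to make all the inequalities strict.

Fix a norm on $V$. Fix also a basis $\mu_i$ of $V^*$ whose elements are positive on the closed big cone minus the origin. For $\epsilon>0$ put $F^\epsilon=F-\epsilon\sum\mu_i^3$. By (1.4)(iii) there is $C=C(\epsilon)>0$ such that every big $x$, with positive part $P$, satisfies
$$F^\epsilon_P(y)\le\frac{\theta_x(y)^2}{v(x)}-C\,|P|\,|y|^2 .\tag{2.1}$$
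By (1.4)(iv), $F^\epsilon_D$ is negative definite on a hyperplane for every prime divisor $D$.

Let $\Omega^\epsilon$ be the set of big classes $x$ such that $F^\epsilon_x$ is negative definite on $\ker\theta_x$. It is an open cone. By (2.1) and (1.4)(ii) it contains all positive parts.

**Claim (a).** *Let $x$ be big, with $F^\epsilon(x,x,D_i)\ge0$ for all its fixed components $D_i$. Then $F^\epsilon_x$ is non degenerate on $\ker\theta_x$.*

**Proof.** Let $y\in\ker\theta_x$ be orthogonal to $\ker\theta_x$. Since $D_i\in\ker\theta_x$, we have $F^\epsilon(D_i,x,y)=0$. If $F^\epsilon_{D_i}(y)$ were positive, then $x$ and $y$ would span a plane on which $F^\epsilon_{D_i}\ge0$. Such a plane would meet the hyperplane on which this form is negative definite. Therefore $F^\epsilon_{D_i}(y)\le0$ for all $i$, and
$$0=F^\epsilon_x(y)\le F^\epsilon_P(y).$$
By (2.1), $y=0$. ∎

Call $x\in\Omega^\epsilon$ *stationary* if $F^\epsilon(x,x,D)=0$ for all its fixed components $D$. In that case $F^\epsilon(x)=F^\epsilon_P(x)$.

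**Claim (b).** *For every $x'\in\Omega^\epsilon$ there is a stationary $x$ with $v(x)=v(x')$ and $F^\epsilon(x)\ge F^\epsilon(x')$.*

**Proof.** Let $P$ and $\Pi$ be attached to $x'$ as in (1.4)(ii), and put $\Pi^\circ=\Pi\cap\Omega^\epsilon$. Since $\theta$ is constant on $\Pi$, the set $\Pi^\circ$ is convex. It is open in $\Pi$ and contains $P$ and $x'$. The directions of $\Pi$ lie in $\ker\theta$, so $f_t=F^\epsilon-t\mu_1$ is strictly concave on $\Pi^\circ$.

Let $I$ be the set of $t\ge0$ such that $f_t$ attains its maximum on $\Pi^\circ$, at a point $x_t$. All large $t$ belong to $I$, with $x_t=P$. The set $I$ is open in $[0,\infty)$ by strict concavity. We show that it is closed.

We have $F^\epsilon(x_t)\ge F^\epsilon(P)$. With $e=x_t-P$, we also have
$$F^\epsilon(x_t)=F^\epsilon(P)+3F^\epsilon(P,P,e)+2F^\epsilon_P(e)+F^\epsilon_{x_t}(e).$$
The last term is not positive, so (2.1) bounds $e$ independently of $t$.

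Let $t_k\in I$ tend to $t$. We may assume that $x_{t_k}$ tends to some $x\in\Pi$. A fixed component $D$ of $x$ is a fixed component of $x_{t_k}$ for large $k$. Maximality then gives
$$3F^\epsilon(x_{t_k},x_{t_k},D)=t_k\mu_1(D)\ge0.$$
So Claim (a) applies to $x$. The form $F_x^\epsilon$ is negative semidefinite on $\ker\theta$ by continuity, hence negative definite. Thus $x\in\Pi^\circ$ and $t\in I$.

It follows that $0\in I$, and $x_0$ is the required class. ∎

We now distinguish two cases.

*First case: for some $\epsilon$, the function $F^\epsilon$ takes a positive value on $\Omega^\epsilon$.* By Claim (b) there is a stationary $x$ with $F^\epsilon(x)>0$. For $0<\epsilon'\le\epsilon$, the hypothesis of Claim (a) holds for $x$ and $F^{\epsilon'}$. So $F^{\epsilon'}_x$ stays negative definite on $\ker\theta_x$ as $\epsilon'$ decreases. In the limit, $F(x)>0$ and $F_x$ has exactly one positive eigenvalue.

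Moreover $F_P(x)\ge F^\epsilon_P(x)>0$. By (1.4)(iii) there is a class $H$ with $F_H(x)>0$ such that $F_H$ has signature $(1,\dim V-1)$. The radical of $F_x$ is orthogonal to $x$ with respect to $F_H$, so $F_H$ is negative definite on it. For small $\delta>0$, the class $x+\delta H$ shows that $F$ is of Kähler type.

*Second case: $F^\epsilon\le0$ on $\Omega^\epsilon$ for every $\epsilon$.* Fix $\epsilon$, and let $\tau\le0$ be the supremum of $F^\epsilon/v$ on $\Omega^\epsilon$. By Claim (b) there is a maximizing sequence of stationary classes $x_k$ of norm one. Let $P_k$ be their positive parts. For large $k$, inequality (2.1) gives
$$(\tau-1)\,v(x_k)\le F^\epsilon(x_k)=F^\epsilon_{P_k}(x_k)\le v(x_k)-C|P_k| .$$
Since $v(x_k)=v(P_k)\le C'|P_k|^3$, it follows that $|P_k|$, and then $v(x_k)$, is bounded away from zero. So a subsequence converges to a big class $x$. As in the proof of Claim (b), Claim (a) shows that $x\in\Omega^\epsilon$.

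Thus $x$ is a critical point of $F^\epsilon/v$, which means that $F^\epsilon(x,x,\cdot)=\tau\theta_x$. The splitting $V=\mathbf Rx\oplus\ker\theta_x$ is then orthogonal for $F^\epsilon_x$, and $F^\epsilon(x)\le0$. Hence $F_x^\epsilon$ is negative semidefinite. Letting $\epsilon$ tend to zero on the unit sphere, we find that $F$ is semidefinite. This proves Theorem 2(a).

## 3. Proof of the theorems 2(b) and 3.

We first construct a family of threefolds with many free parameters. Then we show that every definite form, written in a suitable basis, lies in the range of these parameters.

Let $T\to\mathbf P^1$ be the ruled surface $\mathbf F_\kappa$, with $\kappa=0$ or $1$. We use coordinates $(s_0,s_1;u,v)$, where $u$ has the same degree as $s_0^\kappa v$, and we put $s=s_1/s_0$. Let $\phi:B\to\mathbf P^1$ be a finite map from a smooth connected curve of genus $g$, and let $L$ be a line bundle on $B$. Sections $u$ of $L\otimes\phi^*\mathcal O(\kappa)$ and $v$ of $L$ without common zeros lift $\phi$ to a map $f:B\to T$.

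**Lemma (3.1).** *Fix points $q_1,\dots,q_n\in T$ on distinct fibres, not over branch points of $\phi$. Fix a non vertical tangent line at each $q_i$, and a finite set $Z$ disjoint from the $q_i$. If $\deg L\ge2n+2g+3$, then $f$ can be chosen so that:*

1. *$f$ is the normalization of a nodal curve which misses $Z$ and has no node on $\{u=0\}$;*
2. *each $q_i$ is a smooth point of this curve, with the given tangent;*
3. *if the curve contains two points of $\{u=0\}$ with opposite values of $s$, then both are among the $q_i$.*

**Proof.** Mark one point $b_i\in B$ over the image of each $q_i$, and prescribe suitable first order jets of $u$ and $v$ at $b_i$. By the bound on $\deg L$, the restriction of $(u,v)$ to any divisor of degree at most four, away from the marked points, remains arbitrary. So we can count conditions.

Each of the following events imposes two conditions, and the unmarked points involved depend on one parameter:

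- a common zero of $u$ and $v$;
- three points with the same image;
- two unramified points with the same image and the same tangent;
- two zeros of $u$ at which $\phi$ has equal or opposite values.

Each of the following imposes one condition, and involves finitely many points:

- $df=0$ at a ramification point of $\phi$;
- two points of a ramified fibre with the same image;
- an unmarked point mapping to $Z$ or to some $q_i$;
- an unmarked zero of $u$ over some $-\phi(b_i)$.

A general pair $(u,v)$ avoids all these events. ∎

Let $\Lambda$ have basis $h,E_1,\dots,E_r$, and put $c=2h-\sum E_j$. Write its elements as $x=\xi h-\sum e_jE_j$. For a real symmetric bilinear form $\beta$ let $\beta_{ij}$ be its matrix, the index $0$ referring to $h$. For $j\ge1$ put
$$\gamma_j=\beta_{0j}\,\xi-\sum_{1\le i<j}\beta_{ij}e_i,\qquad n_j=\gamma_j(c)+\beta_{jj},$$
and define
$$F^\beta=\tfrac12\beta_{00}\,\xi^3+\sum_j(n_je_j^3-3\gamma_je_j^2),\qquad p^\beta=2\beta_{00}\,\xi+\sum_j(n_je_j-3\gamma_j).$$
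These depend linearly on $\beta$. Direct computation gives
$$F^\beta(c,\cdot,\cdot)=\beta,\qquad p^\beta(c)=F^\beta(c).$$
Let $\mathcal L$ be the cone of real linear forms $\lambda$ with $\lambda(c)=0$ and $\lambda(E_j)>0$ for all $j$.

**Proposition (3.2).** *Let $\beta$ be integral and even, with $\beta_{ij}\ge0$ for $(i,j)\ne(0,0)$. Write $\beta_{00}=12-2m$, and for $j\ge1$ write $\beta_{0j}=d_j$ and $\beta_{jj}=2\delta_j-2$. Let $\lambda_\alpha$ be a finite, possibly empty, list of integral elements of $\mathcal L$, and put $a_j=\sum_\alpha\lambda_\alpha(E_j)$. Let $g\ge0$, and assume:*

(i) *$\beta_{1j}\le3d_j$ and $d_j>2\big(2\delta_j+\sum_{2\le i<j}\beta_{ij}+a_j\big)$ for $j\ge2$;*

(ii) *$\nu:=\delta_1-19d_1+589\ge0$ and $d_1\ge2\big(2\nu+\sum_{j\ge2}\beta_{1j}+a_1\big)+43$;*

(iii) *$m\ge2\sum_j(2d_j+a_j)+2g+3$.*

*Then there is a rational Moishezon threefold $X$ with torsion free homology, $H^2=\Lambda$, $c_1=c$, $b_3=2g$, and*
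$$F=F^\beta-\sum\lambda_\alpha^3,\qquad p_1=p^\beta-24\xi-4\sum\lambda_\alpha .$$
*It becomes projective after blowing up a disjoint union of smooth rational curves. For $r=0$ the list is empty and only* (iii) *is required.*

**Proof.** We choose curves in $\mathbf P^3$ in the order $C_\alpha,\Gamma_2,\dots,\Gamma_r,\Gamma_1,\Gamma_0$. Their union will be nodal.

*The curves $C_\alpha$.* Take disjoint smooth rational curves $C_\alpha$ of degrees $\lambda_\alpha(h)$. Let $C$ be one of them, with linear form $\lambda$ and degree $d$. It will meet $\Gamma_j$ in $\lambda(E_j)$ points for $j\ge1$, and $\Gamma_0$ in $2d$ points. This makes $4d$ points in all.

At each such point the other curve gives a line in the fibre of the normal bundle $N_C$. After the other curves are blown up, the normal bundle of $C$ becomes the subsheaf of sections of $N_C$ with values in these lines.

We choose the lines one at a time. At the start $\deg N_C=4d-2$ and $h^1(N_C)=0$. Suppose that the subsheaf obtained after fewer than $4d$ steps has $h^1=0$. Its degree is at least $-1$, so it has a nowhere vanishing section. At the next point, any line not containing the value of this section keeps $h^1=0$. We always make such a choice, which excludes only one line at each point. The final bundle has degree $-2$ and $h^1=0$, so it is $\mathcal O(-1)^{\oplus2}$.

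*The curves $\Gamma_j$ for $j\ge2$.* We want a rational curve of degree $d_j$ with $\delta_j$ nodes. It must meet $\Gamma_i$ in $\beta_{ij}$ points for $2\le i<j$, and $C_\alpha$ in $\lambda_\alpha(E_j)$ points.

Choose these points among the smooth points of the union of the earlier curves, and choose the nodes outside that union. At each of them choose tangent lines so that the two branches are not tangent. Prescribe accordingly the first order jets of four binary forms of degree $d_j$ at $2\delta_j+\sum_{2\le i<j}\beta_{ij}+a_j$ marked points of $\mathbf P^1$.

By (i), the forms remain arbitrary on every divisor of degree two away from the marked points. A base point, a ramification point or an additional double point imposes at least three conditions. An unmarked point mapping to an earlier curve or to a chosen node imposes at least two. So a general choice gives the required curve.

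*The curve $\Gamma_1$.* This curve needs many more nodes, and we draw it on a surface. Let $S$ be the cubic scroll which is the image of
$$\mathbf F_1\to\mathbf P^3,\qquad (s_0^2v:s_1^2v:s_0u:s_1u).$$
This map is an embedding outside $\{u=0\}$. It is an immersion except at the two points of $\{u=0\}$ with $s=0,\infty$. On $\{u=0\}$ it identifies $s$ with $-s$, and the two sheets cross transversally.

Let $\Theta$ be the union of the curves already chosen. Move $S$ by a general projective transformation. Then $S$ meets $\Theta$ transversally at smooth points of both, away from the rulings $s=0,\infty$. These points lie on distinct rulings. Indeed, in the four dimensional Grassmannian the rulings form a curve, and the secants of $\Theta$ form at most a surface.

Apply (3.1) with $B=\mathbf P^1$, $\phi(t)=t^{20}$ and $\deg L=d_1-40$. As points $q_i$ take:

- $\beta_{1j}$ of the $3d_j$ points of $S\cap\Gamma_j$, for each $j\ge2$;
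- $\lambda_\alpha(E_1)$ of the $3\lambda_\alpha(h)$ points of $S\cap C_\alpha$, for each $\alpha$;
- $\nu$ general pairs of opposite points of $\{u=0\}$, with tangents transverse to $\{u=0\}$.

Let $Z$ consist of the other points of $S\cap\Theta$ and of the two points where the map is not an immersion. The degree condition of (3.1) holds by (ii).

By adjunction, the curve in $\mathbf F_1$ has arithmetic genus $19d_1-589$. Its image $\Gamma_1$ in $\mathbf P^3$ is therefore rational, of degree $d_1$, with $19d_1-589+\nu=\delta_1$ nodes.

*The curve $\Gamma_0$.* Let $B$ be a curve of genus $g$ with a map $\phi$ of degree three onto $\mathbf P^1$. Embed $\mathbf F_0$ as a quadric $Q$ in general position, in the same sense as above, with respect to $\Theta\cup\Gamma_1$. Apply (3.1) with $\deg L=m$, taking as the $q_i$ all the $\sum(2d_j+a_j)$ points of $Q\cap(\Theta\cup\Gamma_1)$. This is allowed by (iii). We get a nodal curve $\Gamma_0\subset Q$ of type $(3,m)$, with degree $m+3$ and arithmetic genus $2m-2$.

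*The modifications.* Modify $\mathbf P^3$ along $\Gamma_0$, with exceptional divisor $E_0$, and let $A$ be the hyperplane class. The strict transform $\tilde Q$ has class $2A-E_0$ and is isomorphic to $Q$. It misses the curves of the small resolution: at a node, where $Q=\{z=0\}$, it lies in the smooth chart $z=xyw$. It also misses the strict transforms of all the other chosen curves.

The normal bundle of $\tilde Q$ has degree $2-3=-1$ on the fibres of $\mathbf F_0\to\mathbf P^1$. By [F-N] we can contract $\tilde Q$ along these fibres to a smooth rational curve in a manifold $Y$. The group $H^2(Y,\mathbf Z)$ is generated by $h=3A-E_0$. The pull back of $c_1(Y)$ is $(4A-E_0)+\tilde Q=2h$. From (1.5) and $\chi(\mathcal O_Y)=1$ we get
$$b_3(Y)=2g,\qquad h^3=6-m=\tfrac12\beta_{00},\qquad p_1\cdot h=2\beta_{00}-24 .$$
Each of the other chosen curves, of degree $d$ in $\mathbf P^3$, has degree $3d-2d=d$ with respect to $h$.

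Now modify $Y$ along $\Gamma_1,\dots,\Gamma_r$ in this order. When its turn comes, $\Gamma_j$ has class $\gamma_j$ and normal bundle of degree $n_j$. Finally flop all the $C_\alpha$. The invariants of the resulting threefold $X$ are given by (1.5) and (1.6).

The image of $\tilde Q$, the curves of the small resolutions and the flopped curves are disjoint in $X$. Blow them up. The same manifold is obtained from $\mathbf P^3$ by a sequence of blow-ups of curves and of ordinary double points, so it is projective. ∎

From now on $r\ge1$. We next determine which corrections the flops can supply. Let $\mathcal E$ be the space of pairs $(G,l)$ of a real cubic form and a real linear form on $\Lambda/\mathbf Zc\simeq\mathbf Z^r$. Let $\mathcal E_{\mathbf Z}$ be the lattice of pairs for which $(4G-l)/24$ takes integer values.

**Lemma (3.3).** *The pairs $(\lambda^3,4\lambda)$, with $\lambda\in\mathcal L$ integral, generate the group $\mathcal E_{\mathbf Z}$.*

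**Proof.** Put $\psi_\lambda=(\lambda^3-\lambda)/6$. We must show that these polynomials generate the odd integer valued polynomials of degree at most three on $\mathbf Z^r$.

For any integral $\lambda$ there is an integral $\mu$ with $\lambda+k\mu\in\mathcal L$ for $k=1,\dots,4$. The fourth difference of $k\mapsto\psi_{\lambda+k\mu}$ vanishes. So we may use $\psi_\lambda$ for all integral $\lambda$.

In coordinates, the forms $x_i$, $2x_i$, $x_i\pm x_j$ and $x_i+x_j+x_k$ yield
$$(x_i^3-x_i)/6,\qquad x_i,\qquad x_ix_j(x_i\pm x_j)/2,\qquad x_ix_jx_k .$$
The cubic part of an integer valued polynomial is an integral combination of the monomials $x_i^3/6$, $x_i^2x_j/2$ and $x_ix_jx_k$. By subtraction we are reduced to the sum of a linear form and of $\sum_{i<j}\varepsilon_{ij}x_i^2x_j/2$, with $\varepsilon_{ij}\in\{0,1\}$. Evaluating at the basis vectors shows that the linear form is integral. Evaluating at their pairwise sums shows that $\varepsilon_{ij}=0$. ∎

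Dropping the constant terms in the hypotheses of (3.2), we obtain the following strict homogeneous inequalities:
$$\begin{gathered}
\beta_{ij}>0\quad\text{for }(i,j)\ne(0,0),\qquad -\beta_{00}>4\sum_{j\ge1}(2\beta_{0j}+a_j),\\
0<\beta_{11}-38\beta_{01}<\tfrac12\beta_{01}-\sum_{j\ge2}\beta_{1j}-a_1,\\
\beta_{1j}<3\beta_{0j},\qquad \beta_{0j}>2\Big(\sum_{2\le i\le j}\beta_{ij}+a_j\Big)\quad\text{for }j\ge2 .
\end{gathered}\tag{3.4}$$
The next lemma is the only place where definiteness is used.

**Lemma (3.5).** *Every definite real cubic form $F$ in $r+1$ variables is equivalent over $\mathbf R$ to a form $F^*$ on $\Lambda\otimes\mathbf R$ with the following two properties.*

1. *The form $\beta=F^*(c,\cdot,\cdot)$ satisfies* (3.4) *with all $a_j=0$.*
2. *Among the cubic forms on $\Lambda/\mathbf Zc$, the form $F^\beta-F^*$ is interior to the convex cone generated by the cubes $\lambda^3$ with $\lambda\in\mathcal L$.*

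**Proof.** We construct the basis inside the space of $F$. First we find $H$ and $c\neq0$ such that $F_H$ is negative definite and
$$F(c)=F(c,H,H)=0.$$
If $r\ge2$, the hyperplane $F(\cdot,H,H)=0$ has dimension at least two, so the odd function $F$ has a non trivial zero on it. If $r=1$, diagonalize the pencil of the forms $F_x$ simultaneously. This gives $F=-x_1^3-x_2^3$ in suitable coordinates, and we take $H=(1,1)$ and $c=(1,-1)$.

Rescale $H$ so that $F(c,c,H)=-1$. Then $c$ and $H$ span a hyperbolic plane for $\beta=F(c,\cdot,\cdot)$. Let $U$ be its orthogonal complement, with basis $u_2,\dots,u_r$. For small $\eta>0$ put
$$E_1=145H-\tfrac{153}{290}\,c,\qquad E_j=\eta(E_1-3c)+\eta^2u_j\quad(j\ge2),\qquad h=\tfrac12\Big(c+\sum E_j\Big).$$
For $i,j\ge2$ we compute
$$\beta_{00}=-\tfrac{137}4+O(\eta),\qquad \beta_{01}=4+O(\eta),\qquad\beta_{11}=153,$$
$$\beta_{0j}=\tfrac{443}2\eta+O(\eta^2),\qquad\beta_{1j}=588\eta,\qquad\beta_{ij}=1023\eta^2+O(\eta^4).$$
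So (3.4) holds with $a_j=0$ for a small $\eta$, which we now fix.

Write $x=\ell c+yH+z$ with $z\in U$. The coordinate $y$ belongs to $\mathcal L$, and
$$F=-3\ell^2y+3\ell\,\beta(z,z)-G(y,z),$$
where $G_H$ is positive definite on $\mathbf RH\oplus U$.

For $0<T\le\infty$ let $\mathcal P_T$ be the convex cone generated by the cubes $(y+\zeta)^3$ with $\zeta\in U^*$ and $|\zeta|<T$. We claim that $G$ is interior to $\mathcal P_\infty$.

Let $\Phi$ be a non zero linear functional on cubic forms in $(y,z)$ which is non negative on $\mathcal P_\infty$. The function $\zeta\mapsto\Phi((y+\zeta)^3)$ is a non zero, non negative polynomial of degree at most three. Hence it has degree at most two, and it is a sum of squares of affine functions. So it equals $\sum_i\big((y+\zeta)(w_i)\big)^2$ for some non zero $w_i\in\mathbf RH\oplus U$. The cubes span all cubic forms and $(y+\zeta)(H)=1$, so
$$\Phi(G)=\sum_i G(H,w_i,w_i)>0.$$
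This proves the claim. It follows that $G$ is interior to $\mathcal P_T$ for some finite $T$.

For $t>0$, the form
$$F^*=t\,F(\ell/t,\,ty,\,z)=-3\ell^2y+3\ell\,\beta(z,z)-t\,G(ty,z)$$
is equivalent to $F$, and $F^*(c,\cdot,\cdot)=\beta$. Thus $F^\beta-F^*=R(y,z)+t\,G(ty,z)$, where $R$ does not depend on $t$. For large $t$, the form $G+t^{-1}R(y/t,z)$ is interior to $\mathcal P_T$. Substituting $ty$ for $y$, we see that $F^\beta-F^*$ is interior to $\mathcal P_{T/t}$. For large $t$ this cone is generated by cubes of elements of $\mathcal L$. ∎

**Proof of Theorem 3.** Since $c$ is primitive and $b=r+1\ge2$, we can write $c=2h-\sum E_j$ in a suitable basis of $\Lambda$. Take any definite form, and let $F^*$ and $\beta$ be as in (3.5). Put $G^*=F^\beta-F^*$.

By (3.3) there is a finite set of integral $\lambda\in\mathcal L$ whose pairs $(\lambda^3,4\lambda)$ generate $\mathcal E_{\mathbf Z}$. Subtract from $G^*$ a small positive multiple of the sum of their cubes. The remainder is still interior to the cone of (3.5). So it is a positive combination of cubes of integral elements of $\mathcal L$. In this combination we may replace each $\lambda$ by $k\lambda$ and divide its coefficient by $k^3$, with $k$ large. Altogether we obtain
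$$G^*=\sum_{\lambda\in\Sigma}t_\lambda\lambda^3,\qquad t_\lambda>0,$$
where $\Sigma$ is finite, its pairs generate $\mathcal E_{\mathbf Z}$, and $l^*=4\sum t_\lambda\lambda$ is as small as we please. We make $l^*$ so small that (3.4) holds with $a_j=l^*(E_j)/4$.

Let $\mathcal C\subset\mathcal E$ be the cone generated by the pairs of $\Sigma$. The point $(G^*,l^*)$ is interior to it.

Every point of $\mathcal E_{\mathbf Z}\cap\mathcal C$ far enough from the boundary is a combination of these pairs with non negative integer coefficients. To see this, write it with large real coefficients and round them down. The error is one of finitely many lattice points, each of which is a fixed integral combination of the pairs.

On the hyperplane $\mathcal T=\{F(c)=p(c)\}$ consider the linear functions
$$\beta=F(c,\cdot,\cdot),\qquad (G,l)=(F^\beta-F,\;p^\beta-p)\in\mathcal E,\qquad a_j=l(E_j)/4 .$$
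Let $\mathcal V\subset\mathcal T$ be the open cone where (3.4) holds and $(G,l)$ is interior to $\mathcal C$. It contains $(F^*,p^*)$, where $p^*=p^\beta-l^*$. Let $\mathcal U$ be a sufficiently narrow open cone around this point in the space of all pairs.

Let $(F,p)\in\mathcal U$ be a numerical type of large norm. Then $(F,p+24\xi)$ lies in $\mathcal V$, far from its boundary. Let $\beta,G,l,a_j$ now be the values of the above functions at this point. The form $\beta$ is integral and even by (1.1), and the inequalities of (3.2) hold.

They also hold with $a_j=0$. So $(F^\beta,p^\beta-24\xi)$ is realized by a rational threefold, and is therefore a numerical type. The difference between its polynomial $\chi$ and that of $(F,p)$ is $(4G-l)/24$. Hence $(G,l)\in\mathcal E_{\mathbf Z}$, and so
$$(G,l)=\sum_\alpha(\lambda_\alpha^3,4\lambda_\alpha)$$
for a list of elements $\lambda_\alpha\in\Sigma$.

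Proposition (3.2), applied with this list, gives a rational Moishezon threefold of numerical type $(F,p)$ with $b_3=2g$. The diffeomorphism comes from (1.2).

Finally, the numerical types form a translate of a lattice of $\mathcal T$, and $\mathcal U\cap\mathcal T$ is a non empty open cone. This gives the assertion on density. ∎

**Proof of Theorem 2(b).** If $F$ has one variable, apply (3.2) with $r=0$ and $m$ large.

Otherwise carry out the preceding proof starting from $F$. Rational changes of basis are dense among the real ones. So $\mathcal U\cap\mathcal T$ contains a rational point $(F',p')$ with $F'$ equivalent to $F$ over $\mathbf Q$. For $N$ large and divisible, the pair $(NF',\,Np'-24\xi)$ lies in $\mathcal U$. It is a numerical type, because $24\,\xi(2x+c)=48(\xi(x)+1)$. By the preceding proof, it is realized by one of the threefolds of (3.2) with $b_3=2g$. ∎

## 4. Some remarks and a question.

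Theorem 3 has no analogue for Kähler threefolds. The next argument uses the rank of $F_E$ for an exceptional divisor $E$, as in [C-T].

**Proposition (4.1).** *For $b\ge5$, the cubic forms of the Kähler threefolds with $b_2=b$ and Todd genus one lie in a proper algebraic subset. In particular their numerical types have density zero.*

**Proof.** We may assume that $F$ is non singular. Then $h^{2,0}=0$ and the threefold is projective. Its canonical class is not nef, since otherwise $\chi(\mathcal O)\le0$ by [Mi]. So it has an extremal contraction, and these are classified in [Mor].

A contraction onto a point or a curve would give $b\le2$. A contraction onto a surface would make $F$ vanish on a hyperplane, and hence be singular. So the contraction is divisorial, and $F_E$ has rank at most two for its exceptional divisor $E$.

For fixed $x\neq0$, the condition $\operatorname{rk}F_x\le2$ has codimension $\binom{b-1}2$. This exceeds $b-1$, so a general form has no such $x$. ∎

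**Remark (4.2).** Every Moishezon threefold is balanced [A-B], that is, $2$-Kähler in the terminology of [An]. By Example 2 there is thus an open set of cubic forms in which every rational form is proportional to that of a $2$-Kähler Moishezon threefold, and none is proportional to that of a Kähler threefold.

Theorem 1 leaves open only the boundary of the set of definite forms. The proof of (3.5) needs $G_H$ to be strictly positive, so it does not reach this boundary.

**Question.** Is every non singular semidefinite cubic form over $\mathbf Q$ equivalent to a multiple of the cubic form of a Moishezon threefold?
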